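\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\bf Approximating the optimal fragmentation constant\\ for dynamic storage allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dynamic storage allocation, blocks of size at most $m$ are requested and freed online, they may not be moved, and their total size never exceeds $n$. Let $N(n,m)$ be the memory needed in the worst case, and let $N(m)=\lim_n N(n,m)/n$. Robson showed in the 1970s that $N(m)=\Theta(\log m)$, and conjectured that $N(m)$ is the harmonic number $H_m$. A research problem in Knuth's \emph{The Art of Computer Programming} asks for $N(3)$, $N(4)$, and the limit of $N(m)/\lg m$ if it exists.

We prove that the limit $\gamma$ exists, and that $N(m)=\gamma\lg m+O(\lg\lg m)$. We show that $\gamma$ and every $N(m)$ can be computed to any accuracy. For each $\epsilon>0$ we construct an allocator that uses $(\gamma+\epsilon)n\lg m+O_\epsilon(n)$ cells for all $n\ge m$, which is optimal up to $\epsilon$. The method is the finite game that Chen, Ye and Zhang used for online scheduling. We also disprove Robson's conjecture by showing that $N(3)\le 51/28<H_3$. We do not obtain closed forms for these constants.

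\medskip
\noindent{\bf Keywords:} Competitive analysis; Dynamic storage allocation; Finite games.
\end{abstract}

\section{Introduction}

G\"unther et al.~\cite{GMMW} proposed a way to handle an online problem whose optimal ratio is unknown. For each $\epsilon>0$, one computes an online algorithm within a factor $1+\epsilon$ of the best, together with an estimate of the optimal ratio. Chen, Ye and Zhang~\cite{CYZ} gave such a \emph{competitive scheme} for makespan minimization on identical machines. They rescale the input so that only a bounded range of sizes is visible. They describe a schedule by the number of machines in each of finitely many states. They then solve the resulting game by a monotone iteration, which must stop after a bounded number of stages. Megow and Wiese~\cite{MW} found another scheme independently.

These schemes treat one number of machines at a time, and the passage to all numbers of machines is left open in~\cite{MW}. We apply the method of~\cite{CYZ} to a different classical problem, in which the constant of interest is a limit in two parameters.

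That problem is dynamic storage allocation. An adversary requests blocks of integer size at most $m$ and frees them at will. The total size of the live blocks, called the \emph{load}, never exceeds $n$. An allocator must put each block into consecutive free cells when it is requested, and may never move it. Let $N(n,m)$ be the least number of cells with which a deterministic allocator never fails. The limit
$$N(m)=\lim_{n\to\infty}N(n,m)/n$$
is the optimal ratio of memory to load.

Robson~\cite{R71,R74} proved that $N(2)=3/2$ and that
$$1+\tfrac12\lfloor\lg m\rfloor\le N(m)\le 1.1825\ln m+O(1),$$
where $\lg=\log_2$. The exact ratio is known when each permitted size divides the next~\cite{Kr,R74}. Knuth~\cite[Section 2.5, exercise 40]{Knuth} asks for $N(3)$, $N(4)$, and $\lim N(m)/\lg m$ if it exists, and rates this as a research problem. His answer to the exercise records the bounds above and Robson's tentative conjecture that $N(m)=H_m=1+\frac12+\dots+\frac1m$. Later work treats first fit and best fit~\cite{R77,LNO} and allocators that may move some blocks~\cite{CP}. To our knowledge, both the existence of the limit and the conjecture have remained open.

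We settle both questions and give a competitive scheme. The limit $\gamma=\lim N(m)/\lg m$ exists, with an explicit error term (Theorem~\ref{th:limit}). Every $N(m)$, and $\gamma$ itself, can be computed to any accuracy (Theorems~\ref{th:fixed} and~\ref{th:scheme}). Moreover,
$$N(n,m)=(\gamma+o(1))\,n\lg m\qquad(m\to\infty)$$
uniformly in $n\ge m$, and one finite table yields an allocator whose leading constant is within $\epsilon$ of $\gamma$. Finally, the conjecture fails already for $m=3$ (Theorem~\ref{th:three}). The scheme is far too slow to run, and we do not narrow the interval $[0.5,0.82]$ for $\gamma$ that follows from Robson's bounds.

\paragraph{\bf General Ideas}
Three things are unbounded: the range of sizes, the load, and the length of the input. We bound them in turn.

In scheduling, small jobs can be merged and forgotten. Here a tiny block can obstruct a huge one, and every scale contributes to the answer. We show that the contributions nearly add up. The allocator can serve two ranges of sizes in separate areas. The adversary can attack the two ranges one after the other, provided that it leaves one small block in every page it has touched. Hence a bounded range of sizes determines $\gamma$ up to $\epsilon$.

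For a bounded range we cut the memory into pages, which take the role of the machines in~\cite{CYZ}. A page has finitely many states, and we record only how many pages are in each state. At a fixed load this is a finite game. The iteration of~\cite{CYZ} solves it and bounds the number of moves that the adversary needs.

It remains to show that one explicit load is enough. Given an allocator for a huge load, we repeat each request until it has made the same decision in many identical pages. We then free the other copies. This undoes all the other decisions, so no error accumulates however long the input is. (The scheme for bin packing with finitely many sizes in~\cite{CYZ2} faces a related task, but items cannot be withdrawn there.)

The counterexample for $m=3$ is a direct construction and does not use the scheme. All proofs below are self-contained.

\section{Structuring Instances}

An \emph{$(n,m)$-sequence} is a sequence of requests and frees with sizes in $\{1,\dots,m\}$ and load at most $n$ at all times. We allow real $n$. Clearly $N(n,m)$ is nondecreasing in both arguments, and $N(n,m)\ge\lfloor n\rfloor$. The first lemma is standard; part (a) is essentially Robson's proof that $N(m)$ exists.

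\begin{lemma}\label{le:basic}
\textup{(a)} For integers $n\ge m$ and $k\ge1$, we have $N(k(n-m+1),m)\le kN(n,m)$. Hence the limit $N(m)$ exists and
$$1\le N(m)\le\frac{N(n,m)}{n-m+1}.$$
\textup{(b)} For integers $x\ge0$, we have $N(2^x)\le 2x+1$.
\end{lemma}
\begin{proof}
(a) Use $k$ areas, each run by an optimal allocator for $(n,m)$-sequences. When a request arrives, the total load is less than $k(n-m+1)$. So some area has load at most $n-m$, and we send the request there. It follows that $\limsup_{n'}N(n',m)/n'\le N(n,m)/(n-m+1)$ for every $n\ge m$, which gives the other claims.

(b) Reserve $n$ cells for size $1$. For $1\le j\le x$, serve the sizes in $(2^{j-1},2^j]$ from $\lfloor n/2^{j-1}\rfloor$ slots of length $2^j$.
\end{proof}

The next two lemmas say that $N$ is nearly additive under multiplication of its argument.

\begin{lemma}\label{le:sub}
For positive integers $a,b,K$,
$$N(ab)\le N(Ka)+(1+1/K)N(b).$$
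\end{lemma}
\begin{proof}
Serve the sizes up to $Ka$ in one area. Round each larger size up to a multiple of $a$, which increases it by a factor of at most $1+1/K$. Serve these blocks in a second area, in units of $a$ cells. This gives
$$N(n,ab)\le N(n,Ka)+a\,N\big((1+1/K)n/a,\;b\big).$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{le:super}
For positive integers $a,b,K$,
$$N(2K^2ab)\ge\frac{K}{K+1+N(a)}\,\big(N(a)+N(b)\big).$$
\end{lemma}

The adversary first attacks with sizes up to $a$, and keeps one block in each page of $Ka$ cells that the allocator uses. These blocks add little to the load, but they make their pages useless for a second attack with much larger sizes. Retaining a few small blocks as obstacles is the device behind Robson's lower bounds. Here it must work for an optimal attack of which we know nothing. The proof is in Appendix~\ref{ap:super}.

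\begin{theorem}\label{th:limit}
The limit $\gamma=\lim_{m\to\infty}N(m)/\lg m$ exists, and for every $m\ge256$,
$$|N(m)-\gamma\lg m|\le10\lg\lg m+60.$$
\end{theorem}

Appendix~\ref{ap:limit} derives the theorem from the three lemmas. Since the error term is explicit, it is enough from now on to solve the problem for one fixed $m$.

\section{Constructing a Transformation Graph}

Fix $m$ and a page length $L\ge m$, and put $P=L-m+1$. In the \emph{paged game} the memory consists of pages of $L$ cells, and each block must lie inside one page. Let $T(n)$ be the least number of pages with which an allocator serves every $(n,m)$-sequence. For integer $n$, one block per page shows that $T(n)\le n$.

\begin{lemma}\label{le:page}
$N(n,m)\le L\,T(n)$ and $T(n)\le\lceil N(n,m)/P\rceil$.
\end{lemma}
\begin{proof}
For the first inequality, lay the pages end to end. For the second, take an optimal allocator and number its cells from $0$. If it starts a block at cell $iP+o$ with $0\le o<P$, start that block at offset $o$ of page $i$. The block fits because $o+m\le L$. Blocks in the same page keep their relative positions, so they are disjoint.
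\end{proof}

The \emph{state} of a page is the set of offsets and sizes of its live blocks. Each cell is free, starts a block, or continues a block, so there are $\Lambda\le3^L$ states $\tau_1,\dots,\tau_\Lambda$. A \emph{scenario} is a vector $\phi=(\xi_1,\dots,\xi_\Lambda)$, where $\xi_i$ is the number of pages in state $\tau_i$. Pages are interchangeable, so the scenario determines the options of both players.

For integers $T$ and $n$, let $\Phi$ be the set of scenarios with $T$ pages and load at most $n$. It has $\Gamma\le(T+1)^\Lambda$ elements, including the empty scenario $\phi_0$. The transformation graph has a vertex for each $\phi\in\Phi$. It also has a \emph{request vertex} $(\phi,s)$ for each $s\le m$ such that the load of $\phi$ is at most $n-s$. There are three kinds of arcs:
\begin{itemize}
\item from $\phi$ to each scenario obtained by freeing one block;
\item from $\phi$ to each request vertex $(\phi,s)$;
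\item from $(\phi,s)$ to each scenario obtained by placing a block of size $s$.
\end{itemize}
The adversary moves at scenarios and the allocator at request vertices. The allocator fails exactly when the play reaches a request vertex with no outgoing arc.

\section{Best Response Dynamics}

Let $W_0=\emptyset$. Put $\phi$ into $W_{h+1}$ if some free leads from $\phi$ into $W_h$, or if for some request vertex $(\phi,s)$ all outgoing arcs lead into $W_h$. The second condition includes the case of no outgoing arcs. By induction, $W_h$ is the set of scenarios from which the adversary can force a failure within $h$ moves. This is the iteration of~\cite{CYZ} for a game with only two outcomes.

\begin{lemma}\label{le:stages}
$T$ pages suffice for load $n$ if and only if $\phi_0\notin W_\Gamma$.
\end{lemma}
\begin{proof}
The sets $W_h$ increase, and they stay constant once two consecutive ones agree. Thus $W_{\Gamma+1}=W_\Gamma$. If $\phi_0\in W_\Gamma$, the adversary wins. From a scenario outside $W_\Gamma$, every free leads outside $W_\Gamma$, and every request has an answer outside $W_\Gamma$. So if $\phi_0\notin W_\Gamma$, the allocator can stay outside $W_\Gamma$ forever.
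\end{proof}

Trying $T=1,2,\dots$ therefore computes $T(n)$, together with a finite table of optimal answers.

\subsection{Bounding the load}

By Lemmas~\ref{le:basic} and~\ref{le:page}, each value $T(n)$ gives an upper bound on $N(m)$. To know when to stop, we need a matching lower bound. Given $0<\epsilon\le1$, set
$$P=\lceil m/\epsilon\rceil,\qquad L=P+m-1,\qquad C=\Lambda Lm,\qquad n_0=m-1+\lceil(C+L+m)/\epsilon\rceil.$$

\begin{theorem}\label{th:fixed}
The number $\rho^*=L\,T(n_0)/(n_0-m+1)$ satisfies
$$N(m)\le\rho^*\le(1+\epsilon)^2N(m).$$
It can be computed in time $2^{2^{O(m/\epsilon)}}$, together with a table by which every $(n,m)$-sequence is served in at most $\rho^*n+L\,T(n_0)$ cells.
\end{theorem}

The proof rests on the following lemma. Its constant $C$ does not depend on $k$, $T$, $n$ or the length of the input.

\begin{lemma}\label{le:copy}
If $kT$ pages suffice for load $k(n+C)$, then $T$ pages suffice for load $n$.
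\end{lemma}
\begin{proof}
Let $D$ be an allocator for $kT$ pages and load $k(n+C)$. We serve an $(n,m)$-sequence in $T$ pages while simulating $D$. After each step, if our scenario is $\phi$, then the scenario of $D$ will be $k\phi$. This holds initially.

Suppose a block is freed from a page in state $\tau$. At least $k$ pages of $D$ are in state $\tau$. We free the corresponding block in $k$ of them.

Suppose a block of size $s$ is requested. We give $D$ a batch of $k\Lambda L$ requests of size $s$. Its load stays at most $kn+k\Lambda Lm=k(n+C)$, so it serves them all. Label each new block by its offset and by the state that its page had before the batch. There are at most $\Lambda L$ labels, so some $k$ blocks share a label $(o,\tau)$. These blocks have the same offset and are live together, so they lie in distinct pages. Keep them and free the rest of the batch.

The net effect is that $k$ pages of $D$ in state $\tau$ have each received a block of size $s$ at offset $o$, and nothing else has changed. Since $D$ had a page in state $\tau$, so do we. We place the requested block at offset $o$ of that page, which restores the invariant.
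\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Lemmas~\ref{le:basic}(a) and~\ref{le:page} give $N(m)\le\rho^*$. Lemmas~\ref{le:copy} and~\ref{le:page} give, for every $k$,
$$T(n_0)\le\left\lceil\frac{T(k(n_0+C))}{k}\right\rceil\le\frac{N(k(n_0+C),m)}{kP}+\frac1k+1.$$
Let $k\to\infty$. Since $L\le(1+\epsilon)P$ and $N(m)\ge1$, we obtain
$$L\,T(n_0)\le(1+\epsilon)(n_0+C)N(m)+L\le(1+\epsilon)(n_0+C+L)N(m).$$
By the choice of $n_0$, we have $n_0+C+L\le(1+\epsilon)(n_0-m+1)$. This proves the upper bound on $\rho^*$.

Both $\Lambda$ and $n_0$ are $2^{O(m/\epsilon)}$, and $T(n_0)\le n_0$. So the graphs have size $2^{2^{O(m/\epsilon)}}$, and Lemma~\ref{le:stages} gives the running time. To serve load $n$, run the table in $\lceil n/(n_0-m+1)\rceil$ areas, as in the proof of Lemma~\ref{le:basic}(a).
\end{proof}

\subsection{The competitive scheme}

\begin{theorem}\label{th:scheme}
Given $\epsilon>0$, one can compute $\gamma$ to within $\epsilon$. One can also compute a finite table that yields, for all $n\ge m\ge2$, an allocator using at most
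$$(\gamma+\epsilon)\,n\lg m+O_\epsilon(n)$$
cells. Conversely, $N(n,m)\ge n\,(\gamma\lg m-O(\lg\lg m))$ for all $n\ge m\ge4$.
\end{theorem}
\begin{proof}
Choose an integer $x\ge8$ with $(10\lg x+61)/x\le\epsilon$. By Theorem~\ref{th:fixed} and Lemma~\ref{le:basic}(b), we can compute $N(2^x)$ to within $1$. Dividing by $x$ gives $\gamma$ to within $\epsilon$, by Theorem~\ref{th:limit}.

For the allocator, let $\delta=2^{-k}$ be small. Use Theorem~\ref{th:limit} and $\gamma\le2$ to choose $x>k$ with $N(2^x)\le(\gamma+\delta)(x-k)$. Put $B=2^{x-k}$. Compute $\rho^*$ and the table of Theorem~\ref{th:fixed} for maximum size $2^x$ and accuracy $\delta$.

Class $0$ consists of the sizes up to $2^x$. For $i\ge1$, class $i$ consists of the sizes in $(2^kB^i,\,2^xB^i]$. These ranges cover all sizes, and at most $1+(\lg m)/(x-k)$ classes contain a size up to $m$. Serve class $i$ in its own area by the table, in units of $B^i$ cells. After rounding up, its blocks have at most $2^x$ units and its load is at most $(1+\delta)n/B^i$ units. It therefore uses at most $(1+\delta)\rho^*n+O_\delta(B^i)$ cells.

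Over the classes that occur, $\sum_iB^i\le2m\le2n$. The total is thus at most
$$(1+\delta)^3(\gamma+\delta)\,n\lg m+O_\delta(n),$$
which is as claimed for small enough $\delta$.

For the converse, put $m'=\lceil m/\lg m\rceil$. Lemma~\ref{le:basic}(a) gives
$$N(n,m)\ge N(n,m')\ge(n-m'+1)N(m')\ge n\,(1-1/\lg m)\,N(m').$$
Now apply Theorem~\ref{th:limit} to $m'$. (For $m'<256$ the claim is absorbed by the error term.)
\end{proof}

For $m=3$, one well-chosen set of page states can be analysed by hand, and it is enough to beat the conjectured ratio. The proof is in Appendix~\ref{ap:three}.

\begin{theorem}\label{th:three}
$7/4\le N(3)\le51/28$. In particular, $N(3)<11/6=H_3$.
\end{theorem}

\section{Concluding Remarks}

Worst-case fragmentation has a leading constant $\gamma$, and finite games approximate it from both sides with a known error. The exact values of $\gamma$, $N(3)$ and $N(4)$ remain open. Theorem~\ref{th:three} leaves open the asymptotic form of Robson's conjecture, namely that $\gamma=\ln2$. If that form is false, the scheme will refute it after a finite computation.

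Our algorithm for $\gamma$ takes time triply exponential in $\epsilon^{-1}\log(1/\epsilon)$. One exponential comes from the constant $C$ in Lemma~\ref{le:copy}. It would be interesting to know whether a load polynomial in $m/\epsilon$ already determines $N(m)$ up to a factor $1+\epsilon$.

\appendix

\section{Concatenating two attacks}\label{ap:super}

We prove Lemma~\ref{le:super}. Put $P=Ka$ and $m=2K^2ab$. For a large integer $n$, let
$$t=\left\lceil\frac{N(n,a)}{P+a}\right\rceil,\qquad n^*=n+ta,\qquad n'=\left\lfloor\frac{n}{(K+1)P}\right\rfloor.$$
Let $D$ serve all $(n^*,m)$-sequences in $N(n^*,m)$ cells. Divide its memory into pages of $P$ consecutive cells, the last of which may be shorter. Blocks of $D$ may cross page boundaries.

\subsection{The first attack}

Given an $(n,a)$-sequence, pass it to $D$ with one change. The first block that starts in a given page is called a \emph{pin}, and frees of pins are not passed on. Stop as soon as there are $t$ pins. The load of $D$ stays at most $n+ta=n^*$.

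We claim that some sequence produces $t$ pins. Suppose not. Then we can serve every $(n,a)$-sequence in $t-1$ segments of $P+a$ cells, as follows. When a page of $D$ receives its pin, assign an unused segment to that page. When $D$ starts a block at offset $o$ of a page, start it at offset $o$ of the assigned segment. The block fits. It is disjoint from our other live blocks, because all of them are also live for $D$. But $(t-1)(P+a)<N(n,a)$, a contradiction.

Run a sequence that produces $t$ pins, and then free everything except the pins. The load is now at most $ta$.

\subsection{The second attack}

Call a page \emph{clean} if it has $P$ cells and contains no cell of a pin. Number the clean pages $1,\dots,u$ in address order. At least $t-1$ pages of full length are not clean, so
$$N(n^*,m)\ge P(t-1)+Pu.$$

We use $D$, from its present position, to serve any $(n',b)$-sequence in $\lfloor u/K\rfloor$ cells. For a request of size $i$, ask $D$ for a block of size $(Ki+1)P$, which is at most $m$. This block contains $Ki$ consecutive whole pages, and they are all clean. Exactly $i$ of their numbers are multiples of $K$, say $K(j+1),\dots,K(j+i)$. Answer the request with the cells $j+1,\dots,j+i$. Frees are passed on to $D$.

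Disjoint blocks of $D$ give disjoint answers. The load of $D$ is at most $ta+(K+1)Pn'\le n^*$, so $D$ never fails. Hence $u\ge K\,N(n',b)$, and
$$N(n^*,m)\ge P(t-1)+PK\,N(n',b).$$
Divide by $n$ and let $n\to\infty$. Since $ta/n\to N(a)/(K+1)$, we get
$$\Big(1+\frac{N(a)}{K+1}\Big)N(m)\ge\frac{K}{K+1}\big(N(a)+N(b)\big).$$
This is the lemma. \qed

\section{Existence of the limit}\label{ap:limit}

We prove Theorem~\ref{th:limit}. For integers $x\ge0$, let $f(x)=N(2^x)$. Recall that $f(x)\le2x+1$.

\begin{lemma}\label{le:add}
For integers $1\le x\le y$ with $y\ge8$,
$$|f(x+y)-f(x)-f(y)|\le10\lg y+45.$$
\end{lemma}
\begin{proof}
Let $k=\lceil\lg y\rceil+3$. Then $k\le y$ and $2^k\ge8y$, so $f(z)\le2^k$ for $z\le2y$. Apply Lemma~\ref{le:sub} with $a=2^w$, $b=2^z$ and $K=2^k$. For $w\ge0$ and $0\le z\le2y$, it gives
\begin{align}
f(w+z)&\le f(w+k)+f(z)+1\label{eq:a}\\
&\le f(z)+2w+2k+2.\label{eq:b}
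\end{align}
Use \eqref{eq:a} with $w=y-k$ and $z=x+k$, and then \eqref{eq:b} with $w=k$ and $z=x$:
$$f(x+y)\le f(y)+f(x+k)+1\le f(x)+f(y)+4k+3.$$

For the other direction, apply Lemma~\ref{le:super} with $a=2^x$, $b=2^y$ and $K=2^{2k}$:
$$f(x+y+4k+1)\ge\big(f(x)+f(y)\big)\Big(1-\frac{1+f(x)}{K}\Big)\ge f(x)+f(y)-1.$$
The last step uses $(4y+2)(2y+2)\le64y^2\le K$. By \eqref{eq:b} with $w=4k+1$ and $z=x+y$, the left side is at most $f(x+y)+10k+4$. So the absolute value in the lemma is at most $10k+5$, and $k\le\lg y+4$.
\end{proof}

We finish with the doubling argument of Hyers~\cite{Hy}. For $x\ge8$, Lemma~\ref{le:add} gives
$$\left|\frac{f(2^{j+1}x)}{2^{j+1}}-\frac{f(2^jx)}{2^j}\right|\le\frac{10\lg x+10j+45}{2^{j+1}}.$$
Summing over $j\ge0$ shows that $g(x)=\lim_j f(2^jx)/2^j$ exists and that
$$|f(x)-g(x)|\le10\lg x+55.$$
Apply Lemma~\ref{le:add} to $2^jx$ and $2^jy$, divide by $2^j$, and let $j\to\infty$. This gives $g(x+y)=g(x)+g(y)$ for $x,y\ge8$. Hence $y\,g(x)=g(xy)=x\,g(y)$, so $g(x)=\gamma x$ for a constant $\gamma$. Lemma~\ref{le:basic}(b) gives $0\le\gamma\le2$.

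Finally, let $2^x\le m<2^{x+1}$ with $x\ge8$. Then $f(x)\le N(m)\le f(x+1)$, and so
$$|N(m)-\gamma\lg m|\le2+10\lg(x+1)+55\le10\lg\lg m+60.$$
\qed

\section{Blocks of size at most three}\label{ap:three}

We prove Theorem~\ref{th:three}. A block of size $s$ is called an $s$-block.

\subsection{A page of eleven cells}

Number the cells of a page $0,\dots,10$. We permit the following positions for 2-blocks and 3-blocks:
\begin{align*}
T_i&=\{3i,3i+1\} &&(0\le i\le3),\\
L_i&=\{3i,3i+1,3i+2\} &&(0\le i\le2),\\
R_i&=\{3i-1,3i,3i+1\} &&(1\le i\le3).
\end{align*}
The subscript $i$ is the \emph{index} of the position. A state is \emph{admissible} if it uses each index at most once and is contained in one of the lists
\begin{align*}
\mathcal A_0&=\{T_0,R_1,R_2,T_3,R_3\}, & \mathcal A_1&=\{T_0,T_1,T_2,T_3,L_0,R_2,R_3\},\\
\mathcal A_3&=\{T_0,L_0,L_1,L_2,T_3\}, & \mathcal A_2&=\{T_0,T_1,T_2,T_3,L_0,L_1,R_3\}.
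\end{align*}
Within each list, positions with different indices are disjoint. Freeing a block keeps a state admissible. A page \emph{accepts} a block if the block can be added so that the state stays admissible.

\begin{lemma}\label{le:eleven}
An admissible page that accepts no 2-block has load at least $7$. An admissible page that accepts no 3-block has load at least $8$.
\end{lemma}
\begin{proof}
Reflecting the page exchanges $\mathcal A_0$ with $\mathcal A_3$, and $\mathcal A_1$ with $\mathcal A_2$. So we may assume that the state lies in $\mathcal A_0$ or $\mathcal A_1$.

\medskip\noindent{\bf Case 1.} The state contains $R_1$, so it lies in $\mathcal A_0$. If no 2-block is accepted, then indices $0$ and $3$ are used, and the load is at least $2+3+2=7$. If no 3-block is accepted, then $R_2$ is present and index $3$ is used, and the load is at least $3+3+2=8$.

\medskip\noindent{\bf Case 2.} The state does not contain $R_1$, so it lies in $\mathcal A_1$. If no 2-block is accepted, then all four indices are used, and the load is at least $8$.

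Suppose that no 3-block is accepted. Then indices $0$, $2$ and $3$ are used. If index $1$ is used too, the load is at least $8$, so assume it is not. If $T_2$ were present, the state would lie in $\mathcal A_2$ and $L_1$ could be added. Hence $R_2$ is present. If $T_0$ were present, the state would lie in $\mathcal A_0$ and $R_1$ could be added. Hence $L_0$ is present, and the load is at least $3+3+2=8$.
\end{proof}

\subsection{The allocator}

Since $N(3)$ is a limit, we may assume that $252$ divides $n$. The memory has three areas:
\begin{itemize}
\item $X$ consists of two halves of $n/2$ cells each. No block crosses between them.
\item $Y$ consists of $n/42$ pages of eleven cells, which are kept admissible.
\item $Z$ consists of $q=47n/252$ slots of three cells. Each slot holds at most one block.
\end{itemize}
The total number of cells is $n+11n/42+47n/84=51n/28$.

A 2-block or 3-block goes into $X$ if it fits there. Otherwise it goes into a page of $Y$ that accepts it, and failing that into an empty slot of $Z$. Let $y$ denote the total size of the live 2-blocks in $Z$.

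All 1-blocks go into $X$, but their positions are controlled. One half of $X$ is \emph{guarded}, and a set $S$ of its cells is \emph{marked}. Initially the first half is guarded and all its cells are marked. Two rules govern the marks.
\begin{itemize}
\item[(R1)] A 1-block goes into a free cell that is marked or lies in the unguarded half. If there is none, it goes into a free cell of the guarded half, and that cell is marked. Such a cell exists because $X$ has $n$ cells.
\item[(R2)] Whenever a 2-block is placed in $Z$, the half with fewer occupied cells becomes the guarded half (ties are broken arbitrarily), and $S$ is reset to the set of its occupied cells.
\end{itemize}

\begin{lemma}\label{le:marks}
At all times the following hold.
\begin{itemize}
\item[\textup{(i)}] Every 1-block in the guarded half is on a marked cell, and no two adjacent cells of that half are both unmarked.
\item[\textup{(ii)}] $|S|\le\max\{5n/12-y/2,\;n/2-y\}$.
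\end{itemize}
\end{lemma}
\begin{proof}
Both hold initially, and frees preserve them. The value $y$ increases only when (R2) is applied.

At such a time, neither half has two adjacent free cells, which gives (i). No page of $Y$ accepts a 2-block, so $Y$ has load at least $7n/42=n/6$ by Lemma~\ref{le:eleven}. With $y$ taken after the placement, $X$ therefore has load at most $5n/6-y$. Hence $|S|\le5n/12-y/2$.

Rule (R1) preserves (i). It marks a new cell only if the unguarded half and all marked cells are occupied. Counting the new block and its cell, we then have $n/2+|S|+y\le n$. So (ii) is preserved as well.
\end{proof}

\begin{lemma}\label{le:X}
If a 3-block does not fit into $X$, then $X$ has load at least $n/4+y/2-1$.
\end{lemma}
\begin{proof}
Neither half has three consecutive free cells, so each half has load at least $n/6$.

Split the guarded half into an initial free gap and \emph{units}, each consisting of a block and the free gap after it. Every gap has length at most $2$. By Lemma~\ref{le:marks}(i), the initial gap has at most one unmarked cell, and so does the unit of a 1-block. The unit of a 2-block has at most four cells, so at most two of them are unmarked. The unit of a 3-block has at most five cells, so at most three are unmarked. Hence the load of the guarded half is at least the number of its unmarked cells minus one, that is, $n/2-|S|-1$.

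Now use Lemma~\ref{le:marks}(ii). If $|S|\le5n/12-y/2$, this load is at least $n/12+y/2-1$. If $|S|\le n/2-y$, it is at least $\max\{n/6,\,y-1\}\ge n/12+y/2-1$. Adding $n/6$ for the other half gives the claim.
\end{proof}

Suppose that a request of size $3$ fails. Then every slot of $Z$ is in use, so $Z$ has load $3q-y/2$. By Lemmas~\ref{le:eleven} and~\ref{le:X}, the total load is at least
$$\Big(\frac n4+\frac y2-1\Big)+\frac{8n}{42}+\Big(\frac{47n}{84}-\frac y2\Big)=n-1.$$
But the load before such a request is at most $n-3$, a contradiction.

Suppose that a request of size $2$ fails. Then the total load is at least
$$\frac n2+\frac{7n}{42}+2q=\frac{131n}{126}>n,$$
which is again impossible. Requests of size $1$ never fail, by (R1). Hence $N(n,3)\le51n/28$.

\subsection{The adversary}

The lower bound is a short variant of Robson's residue argument. Request $n$ 1-blocks. Among the three residue classes of cells modulo $3$, take one that holds the fewest blocks, and free the blocks in it. There remain $k\ge2n/3$ blocks. Next request $\lfloor(n-k)/2\rfloor$ 2-blocks. Each of them meets at least one of the other two classes.

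Give weight $2$ to a 1-block and weight $1$ to a 2-block. One of those two classes is met by blocks of total weight at least
$$k+\frac{n-k}{4}-O(1)\ge\frac{3n}{4}-O(1).$$
Keep only the blocks that meet this class, say $k_1$ of size $1$ and $k_2$ of size $2$. Then request $\lfloor(n-k_1-2k_2)/3\rfloor$ 3-blocks. Every live block now covers its own cell of the class, so
$$N(n,3)\ge3\Big(k_1+k_2+\frac{n-k_1-2k_2}{3}\Big)-O(1)=n+2k_1+k_2-O(1)\ge\frac{7n}{4}-O(1).$$
This completes the proof of Theorem~\ref{th:three}. \qed

\end{document}
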